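\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Pay}{\mathcal{P}}

\title{Targeting Agents Rather Than Links: A Proof by Counting Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planner with a limited budget can subsidize actions and links in a network game where agents choose both. Dasaratha and Shah (2026) showed that she does not subsidize a link whose intrinsic value is non-negative. We give a short proof of this theorem under the same hypotheses. The $n$ action subsidies and one link subsidy are $n+1$ instruments acting on $n$ actions, so some combination of them leaves every action unchanged to first order. That combination creates no spillovers, and its effect on the budget is a one-line calculation. The argument also gives the companion results for links of negative value and for non-quadratic payoffs.
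\end{abstract}

\maketitle

\section{Introduction}

When people or firms work harder in the company of hard-working partners, a policymaker has two ways to raise effort. A research agency, for example, can pay each firm for its own research, or it can pay pairs of firms to collaborate. Either payment changes the effort and the partnerships of the recipients, then those of their partners, and so on through the network.

\citet{DS} compare the two policies in a game where agents choose an action and the intensity of each of their links. Their main theorem says that an optimal policy pays nothing for a link that has non-negative intrinsic value to the agents it joins. This is so however cheap links are and whatever increasing function of actions the planner maximizes.

Their proof follows each subsidy through the network. It differentiates the equilibrium system with respect to an action subsidy, eliminates the link responses, collects the coefficients in a spillover matrix, and inverts the resulting system. It repeats these steps for a link subsidy. Finally it substitutes both solutions into the planner's Lagrangian, where the network terms can be compared.

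We show that none of these responses has to be computed. Fix a link subsidy. Together with the $n$ action subsidies, it gives the planner one more instrument than there are actions, so some non-zero adjustment of these instruments moves no action. But spillovers travel only through actions. The adjustment is therefore confined to the two ends of the link, and their first-order conditions show what it is: pay less for the link, and pay the two agents just enough more for their actions to keep them working as before. This costs no welfare. If the link has non-negative value and is being subsidized, it also saves money.

The proof uses the first-order conditions and the fact that $n$ homogeneous linear equations in $n+1$ unknowns have a non-zero solution. It needs no spillover matrix and no inverse. It applies to any differentiable equilibrium selection, stable or not, and allows other links to be absent or on the verge of forming. We also use it to recover the other results of \citet{DS} on optimal subsidies with endogenous links. We do not revisit their benchmark with exogenous links, which is a different model.

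\subsection{Related Literature}

The game adds link formation to the linear-quadratic model of \citet{BCZ}. On a fixed network, optimal interventions on individual incentives are studied by \citet{GGG}.

The model and the results on optimal subsidies below are due to \citet{DS}, whose proof is the only earlier one we know. The two identities in our equation \eqref{eq:effects} are also theirs: they are equivalent to their Proposition 2 and their equation (3). They credit \citet{Li} with a version of the first for exogenous links. Deriving these identities is the bulk of their argument, and our contribution is to replace that derivation by a dimension count. We use none of their results as inputs.

Two other ideas are borrowed. \citet{SZZ} show that an exogenous change in links is equivalent to a change in the standalone incentives of the agents involved, and our compensation for a weaker link has the same form as theirs. In their setting equilibrium is unique. Here there may be several equilibria, and the count is what shows that the \emph{selected} one keeps its actions. The strategy of removing one instrument, adjusting another to hold effort fixed, and examining the budget comes from public finance, where \citet{Laroque} and \citet{Kaplow} used it to give simple proofs of the Atkinson--Stiglitz theorem.

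\section{Model}\label{s:model}

We recall the model of \citet{DS}. There are $n$ agents. Simultaneously, each agent $k$ picks an action $a_k\ge0$ and an intensity $g_{kl}\ge0$ toward every $l\ne k$. The link between $k$ and $l$ has strength $G_{kl}=g_{kl}+g_{lk}$. Under a subsidy $(\bm\beta,\bm\sigma)\ge\bm 0$, agent $k$ has payoff
\[
(b_k+\beta_k)a_k-\frac{a_k^2}{2}
+\sum_{l\ne k}\left[(s_{kl}+\sigma_{kl}+\rho a_ka_l)\,G_{kl}-\frac{f_{kl}g_{kl}^2}{2}\right].
\]
The parameters satisfy $b_k>0$, $\rho>0$ and $f_{kl}=f_{lk}>0$. The intrinsic value $s_{kl}=s_{lk}$ of a link can have either sign, and $\sigma_{kl}$ need not equal $\sigma_{lk}$.

A selection of pure Nash equilibria is given, and we regard $\bm a$ and $\bm g$ as functions of the subsidy through this selection. Subsidies with no equilibrium are assigned welfare $-\infty$. The planner maximizes a differentiable, strictly increasing function $\W(\bm a)$, subject to a budget $\mathcal B>0$ on her payments:
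\[
\Pay=\sum_k\beta_ka_k+\sum_k\sum_{l\ne k}\sigma_{kl}G_{kl}\le\mathcal B .
\]

\subsection{Remarks on the model}

A \emph{direction} is any vector $(\dot{\bm\beta},\dot{\bm\sigma})$ of changes in the subsidies. It is \emph{admissible} if it lowers no subsidy that is already zero. Where the selection is differentiable, a dot over a quantity denotes its differential evaluated at the direction under discussion. This is a linear function of the direction.

The selection need not be defined for negative subsidies. Non-negative directions are admissible and span all directions, so an identity that holds at all nearby subsidies can be differentiated in every direction.

\section{A Policy Intervention Without Spillovers}\label{s:swap}

This section identifies a change in subsidies that weakens one link and affects no other choice.

A payoff is strictly concave in each of the agent's choices taken separately. Hence every equilibrium satisfies
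\begin{align}
a_k&=b_k+\beta_k+\rho\sum_{l\ne k}G_{kl}a_l,\label{eq:action}\\
f_{kl}g_{kl}&=\max\{0,z_{kl}\},\qquad\text{where } z_{kl}=s_{kl}+\sigma_{kl}+\rho a_ka_l.\label{eq:link}
\end{align}
In particular, all actions are positive.

For an ordered pair $(i,j)$, call the following direction the \emph{swap}:
\[
\dot\sigma_{ij}=-f_{ij},\qquad \dot\beta_i=\rho a_j,\qquad \dot\beta_j=\rho a_i,
\qquad\text{all other coordinates zero.}
\]

\begin{proposition}\label{p:swap}
Take a subsidy at which the selection is differentiable and $g_{ij},g_{ji}>0$. Along the swap, $\dot g_{ij}=-1$, while all actions and all other intensities have derivative zero. Consequently,
\begin{equation}\label{eq:effects}
\dot\W=0\qquad\text{and}\qquad\dot\Pay=-2(s_{ij}+\sigma_{ij}+\sigma_{ji}).
\end{equation}
\end{proposition}

In words, the cut in $\sigma_{ij}$ weakens the link by one unit. This reduces the marginal return to effort by $\rho a_j$ for agent $i$ and by $\rho a_i$ for agent $j$, and the new action subsidies make up exactly these losses. Nobody else has a reason to respond. All proofs are in Appendix~\ref{a:proofs}.

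\section{Optimal Interventions With Endogenous Links}\label{s:main}

This section applies the swap at an optimum. The hypotheses are those of \citet[Assumption 1]{DS}.

\begin{assumption}\label{as:reg}
The selection is differentiable near the optimal subsidy $(\bm\beta^*,\bm\sigma^*)$, and the budget constraint strictly binds there.
\end{assumption}

As in the proof of their Theorem 1, ``strictly binds'' means that the planner's Karush--Kuhn--Tucker conditions hold with a budget multiplier $\lambda>0$. These conditions say that each partial derivative of $\W-\lambda\Pay$ is non-positive, and is zero if the corresponding subsidy is positive. Equivalently,
\begin{equation}\label{eq:kkt}
\dot\W\le\lambda\dot\Pay\qquad\text{in every admissible direction.}
\end{equation}

\begin{theorem}[{\citealp[Theorem 1]{DS}}]\label{t:main}
At an optimal subsidy satisfying Assumption~\ref{as:reg}, every pair with $s_{ij}\ge0$ has $\sigma^*_{ij}=\sigma^*_{ji}=0$.
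\end{theorem}

Running the swap backwards covers links of negative value. The next statement is their Proposition 3, together with the size of the subsidy, which is implicit in their calculations.

\begin{proposition}\label{p:negative}
At an optimal subsidy satisfying Assumption~\ref{as:reg}, suppose that $s_{ij}<0$ and that $g^*_{ij}$, $g^*_{ji}$, $\beta^*_i$ and $\beta^*_j$ are positive. Then $\sigma^*_{ij}+\sigma^*_{ji}=-s_{ij}>0$.
\end{proposition}

To see why the threshold is $s_{ij}=0$, note from \eqref{eq:link} that a link is sustained by three things: complementarities, intrinsic value and subsidies. A lower subsidy rate saves money on all three parts. The saving on the first part is $2\rho a_ia_j$, which is exactly what it costs to compensate the two agents. When link subsidies are small, the sign of the net saving is thus the sign of the intrinsic value.

\section{Optimal Subsidies With General Payoffs}\label{s:general}

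The count does not depend on quadratic payoffs. Following \citet[Section 6]{DS}, replace $a_k^2/2$ by $C_k(a_k)$, replace $f_{kl}g_{kl}^2/2$ by $F_{kl}(g_{kl})$, and replace $a_ka_l$ by $u_{kl}(a_k)u_{lk}(a_l)$. All these functions are twice differentiable and strictly increasing on $[0,\infty)$. The costs $C_k$ and $F_{kl}=F_{lk}$ are strictly convex, and $C_k'(0)=F_{kl}'(0)=u_{kl}(0)=0$.

\begin{theorem}[{\citealp[Theorem 3 and Proposition 4]{DS}}]\label{t:general}
Take an optimal subsidy satisfying Assumption~\ref{as:reg} and a pair $i,j$. Write $F=F_{ij}$. The inequalities below are required for all $x\ge0$ and both $u\in\{u_{ij},u_{ji}\}$.
\begin{enumerate}[(a)]
\item If $s_{ij}\ge0$, $F'$ is convex, $xF''(x)\ge F'(x)$ and $xu'(x)\le u(x)$, then $\sigma^*_{ij}=\sigma^*_{ji}=0$.
\item If $s_{ij}<0$, $xF''(x)\le F'(x)$, $xu'(x)\ge u(x)$ and $g^*_{ij},g^*_{ji},\beta^*_i,\beta^*_j>0$, then $\sigma^*_{ij}+\sigma^*_{ji}>0$.
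\end{enumerate}
\end{theorem}

The conditions on $u$ bound the cost of compensating the two agents. The conditions on $F$ bound the saving on the link. The cost of actions plays no role because no action moves.

\section{Conclusion}

To rank action and link subsidies, it is enough to compare policies that induce the same actions. A count of instruments shows that such a comparison is available at the margin, and it involves only the two agents who share the link. This explains why the conclusion of \citet{DS} depends neither on the planner's objective nor on the rest of the network.

\appendix

\section{Omitted Proofs}\label{a:proofs}

The first two proofs are the whole argument for Theorem~\ref{t:main}. We drop the stars on optimal values.

\begin{proof}[Proof of Proposition~\ref{p:swap}]
For each pair $(k,l)$, the one-sided derivative of \eqref{eq:link} in a non-negative direction gives
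\begin{equation}\label{eq:either}
\dot g_{kl}=0\qquad\text{or}\qquad f_{kl}\dot g_{kl}=\dot z_{kl}.
\end{equation}
Two proper subspaces cannot cover the non-negative orthant, so one of these two linear equations holds in all directions.

The directions that move only $\beta_1,\dots,\beta_n$ and $\sigma_{ij}$ form a space of dimension $n+1$. It therefore contains a non-zero direction satisfying the $n$ linear equations $\dot{\bm a}=\bm0$. In this direction $\dot z_{kl}=\dot\sigma_{kl}$ for every pair. So \eqref{eq:either} gives $\dot g_{kl}=0$ for $(k,l)\ne(i,j)$, and \eqref{eq:link} gives $\dot\sigma_{ij}=f_{ij}\dot g_{ij}$ because $g_{ij}>0$. Differentiating \eqref{eq:action} now yields
\[
\dot\beta_i=-\rho a_j\dot g_{ij},\qquad
\dot\beta_j=-\rho a_i\dot g_{ij},\qquad
\dot\beta_k=0\quad(k\ne i,j).
\]
Our direction is thus $-\dot g_{ij}$ times the swap. It is non-zero, so we may rescale it to have $\dot g_{ij}=-1$, and it is then the swap itself. This proves the first claim and $\dot\W=0$.

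Finally, \eqref{eq:link} gives $f_{ij}G_{ij}=2s_{ij}+\sigma_{ij}+\sigma_{ji}+2\rho a_ia_j$, so
\[
\dot\Pay=2\rho a_ia_j-f_{ij}G_{ij}-(\sigma_{ij}+\sigma_{ji})=-2(s_{ij}+\sigma_{ij}+\sigma_{ji}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $s_{ij}\ge0$ and actions are positive, \eqref{eq:link} gives $g_{ij},g_{ji}>0$. If $\sigma_{ij}>0$, the swap is admissible, and by \eqref{eq:effects} it has $\dot\W=0$ and $\dot\Pay<0$. This contradicts \eqref{eq:kkt}. Hence $\sigma_{ij}=0$, and by symmetry $\sigma_{ji}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:negative}]
As $\beta_i,\beta_j>0$, the negative of the swap is admissible. So \eqref{eq:effects} and \eqref{eq:kkt} give $\sigma_{ij}+\sigma_{ji}\ge-s_{ij}>0$. Label the pair so that $\sigma_{ij}>0$. Then the swap is admissible as well, which gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
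Write $u_{kl}$ and $u'_{kl}$ for the values at $a_k$. The marginal payoff from an action at zero is at least $b_k$, so actions are positive. The equilibrium conditions become
\[
C_k'(a_k)=b_k+\beta_k+\rho\sum_{l\ne k}G_{kl}u'_{kl}u_{lk},
\qquad F'_{kl}(g_{kl})=\max\{0,z_{kl}\},
\]
with $z_{kl}=s_{kl}+\sigma_{kl}+\rho u_{kl}u_{lk}$. In both parts of the theorem $g_{ij},g_{ji}>0$.

We repeat the count with more instruments, since $F''_{kl}$ may vanish. Along a non-negative ray from the optimum, one of the equations $g_{kl}=0$ and $F'_{kl}(g_{kl})=z_{kl}$ holds on a sequence tending to the optimum. It then holds at the optimum and can be differentiated along the ray. As before, it follows that one of
\[
\dot g_{kl}=0\qquad\text{and}\qquad F''_{kl}(g_{kl})\dot g_{kl}=\dot z_{kl}
\]
holds in all directions. Let $S$ be the set of pairs $(k,l)\ne(i,j)$ for which the second does.

Let only $\bm\beta$, $\sigma_{ij}$ and $(\sigma_{kl})_{(k,l)\in S}$ move, and require $\dot{\bm a}=\bm0$ and $\dot g_{kl}=0$ on $S$. There is one more unknown than there are equations, so there is a non-zero solution. It has $\dot g_{kl}=\dot\sigma_{kl}=0$ for every $(k,l)\ne(i,j)$. The equilibrium conditions express its remaining coordinates as multiples of $\dot g_{ij}$. We can therefore rescale to $\dot g_{ij}=-1$, and obtain
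\[
\dot\sigma_{ij}=-F''(g_{ij}),\qquad
\dot\beta_i=\rho u'_{ij}u_{ji},\qquad
\dot\beta_j=\rho u_{ij}u'_{ji},
\]
with all other coordinates zero. Put $t=\sigma_{ij}+\sigma_{ji}$. In this direction $\dot\W=0$ and
\[
\dot\Pay=\rho\left(a_iu'_{ij}u_{ji}+a_ju_{ij}u'_{ji}\right)-F''(g_{ij})G_{ij}-t.
\]

(a) Suppose $t>0$, and label the pair so that $\sigma_{ij}\ge\sigma_{ji}$. Then the direction is admissible and $g_{ij}\ge g_{ji}$. Since $F''$ is non-decreasing,
\begin{align*}
F''(g_{ij})G_{ij}&\ge g_{ij}F''(g_{ij})+g_{ji}F''(g_{ji})\\
&\ge F'(g_{ij})+F'(g_{ji})=2s_{ij}+t+2\rho u_{ij}u_{ji}.
\end{align*}
The first term of $\dot\Pay$ is at most $2\rho u_{ij}u_{ji}$. So $\dot\Pay\le-2(s_{ij}+t)<0$, contradicting \eqref{eq:kkt}.

(b) Suppose $t=0$. Then $g_{ij}=g_{ji}$, so $F''(g_{ij})G_{ij}\le2F'(g_{ij})=2s_{ij}+2\rho u_{ij}u_{ji}$. The first term of $\dot\Pay$ is at least $2\rho u_{ij}u_{ji}$, so $\dot\Pay\ge-2s_{ij}>0$. The opposite direction is admissible because $F''\ge0$ and $\beta_i,\beta_j>0$, and it violates \eqref{eq:kkt}.
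\end{proof}

\end{document}
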